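\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\x}{{\bf x}}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Genericity for the Gauss map components]{An elementary proof of the genericity theorem for the Gauss map components of surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss map of a closed oriented surface immersed in $\R^4$ splits into two maps to the $2$-sphere. Domitrz, Hern\'andez-Mart\'inez and S\'anchez-Bringas proved, with the aid of computer algebra, that for an open and dense set of immersions the singular points of both maps are folds and cusps, with images in general position. We give a short elementary proof. If $\R^4$ is identified with the quaternions, the first component is the direction of the imaginary part of $\x_v\x_u^{-1}$, and the jet of this quotient can be prescribed freely. The theorem then follows from Rolle's theorem and a dimension count.
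\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{Wh} showed that a typical map between surfaces has only folds and cusps. A Gauss map is built from the derivatives of an immersion, so it cannot be perturbed at will, and Whitney's theorem does not apply to it directly. For closed surfaces in $\R^3$, Bleecker and Wilson \cite{BW} proved that the Gauss map is nevertheless stable for generic immersions. The geometry of its cusps is the subject of \cite{BGM}.

For a closed oriented surface $M$ immersed in $\R^4$, the Gauss map has two components $g_1,g_2$, because the Grassmannian of oriented planes is a product of two spheres. They were studied in \cite{B}, \cite{CS}, \cite{HO} and \cite{We}. Their singular sets are the zero sets of $K+K^N$ and $K-K^N$, where $K$ and $K^N$ are the Gaussian and normal curvatures. Domitrz, Hern\'andez-Mart\'inez and S\'anchez-Bringas \cite{DHS} introduced three properties $(G_1)$, $(G_2)$, $(G_3)$ of an immersion. These say, in turn, that the singular sets are regular curves, that they consist of folds and cusps, and that their images are in general position. The main theorem of \cite{DHS} is that each property holds on an open and dense set of immersions. We reprove it here (Theorem \ref{main}).

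The proof in \cite{DHS}, the only earlier one known to us, writes the surface as a graph and computes $g_1$ in a stereographic chart. It shows that the map from $4$-jets of graphs to $3$-jets of $g_1$ is a submersion by evaluating a block triangular determinant of order $22$, using Mathematica for the heavier computations. It then applies the jet and multijet transversality theorems to the Thom--Boardman strata, and translates transversality back into geometry.

We keep from \cite{DHS} the idea of a submersion between jet spaces, and simplify both steps. First, we write the immersion as a solution of the quaternionic equation $\x_v=q\,\x_u$. The jet of $q$ is then part of a coordinate system on the jets of immersions, and the map in question is the projection of a product onto a factor (Proposition \ref{submersion}). No determinant has to be computed. Second, we list the ways in which the properties can fail (Proposition \ref{criterion}). Each is a system of more than $2r$ linear equations on the jets at $r$ points. Density follows by counting dimensions, and the same list gives openness. Beyond calculus, we use only the fact that a smooth image of a manifold of smaller dimension has measure zero.

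The ingredients are classical. The quaternionic form of $g_1$ is the \emph{left normal} of Burstall, Ferus, Leschke, Pedit and Pinkall \cite[Section 2]{BFLPP}, and $\x_v=q\,\x_u$ is their equation $*d\x=N\,d\x$ in coordinates that need not be conformal. We solve it by the formal recursion of the Cauchy--Kovalevskaya theorem. Adapted coordinates go back to Whitney, and perturbation by polynomials is the usual device behind Thom's transversality theorem \cite[Chapter II]{GG}.

Section 2 fixes notation, and Section 3 recalls the differential of $g_1$. In Section 4 we state the three properties and express their failure by equations. Section 5 contains the local description of $g_1$, and Section 6 the proof of the theorem.

\section{Preliminaries}

\subsection{The curvatures}
Throughout, $M$ is a smooth closed oriented surface, and $I(M,\R^4)$ is the open set of immersions in $C^\infty(M,\R^4)$, with the $C^\infty$ topology. This topology is metrizable. A property is \emph{generic} if it holds on precisely an open and dense subset of $I(M,\R^4)$.

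A \emph{Darboux frame} of $\x\in I(M,\R^4)$ is a local positive orthonormal frame $(e_1,e_2,e_3,e_4)$ such that $(e_1,e_2)$ is a positive basis of the tangent plane. The forms $\omega_i^j=\langle de_i,e_j\rangle$ satisfy $d\omega_i^j=\sum_k\omega_i^k\wedge\omega_k^j$. If $dA$ is the area form, the curvatures are defined by
\[
d\omega_1^2=-K\,dA,\qquad d\omega_3^4=-K^N dA.
\]

\subsection{The Grassmannian and the quaternions}
Let $\Lambda^2\R^4=\Lambda^+\oplus\Lambda^-$ be the splitting into eigenspaces of the Hodge star. The components of the Gauss map $e_1\wedge e_2$ are its projections
\[
g_1=\tfrac12(e_1\wedge e_2+e_3\wedge e_4),\qquad g_2=\tfrac12(e_1\wedge e_2-e_3\wedge e_4).
\]
They take values in the spheres $S_1\subset\Lambda^+$ and $S_2\subset\Lambda^-$ of radius $1/\sqrt2$.

Identify $\R^4$ with the quaternions $\HH$, with positive basis $(1,{\bf i},{\bf j},{\bf k})$, and define a linear map
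\[
L:\Lambda^2\HH\to\Ima\HH,\qquad L(y\wedge z)=\Ima(z\bar y).
\]
We have $L(1\wedge{\bf i})=L({\bf j}\wedge{\bf k})={\bf i}$, and likewise after cyclic permutation of ${\bf i},{\bf j},{\bf k}$. So $L$ vanishes on $\Lambda^-$ and maps $\Lambda^+$ onto $\Ima\HH$, multiplying lengths by $\sqrt2$. We use $L$ to identify $S_1$ with the unit sphere $S^2\subset\Ima\HH$. Then
\begin{equation}\label{left}
g_1=L(e_1\wedge e_2).
\end{equation}

\section{The singular set of the first component}

The next lemma is known; see \cite[Theorem 1]{DHS} for the kernel and \cite{B}, \cite{HO}, \cite{We} for the Jacobian. We include the short computation.

\begin{lemma}\label{dictionary}
The kernel of $dg_1$ is the kernel of the Pfaffian system $\{\omega_1^3-\omega_2^4=0,\ \omega_1^4+\omega_2^3=0\}$. In any local coordinates, the Jacobian of $g_1$ is the product of $K+K^N$ and a smooth function without zeros.
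\end{lemma}

\begin{proof}
Put $\phi=\omega_1^3-\omega_2^4$ and $\psi=\omega_1^4+\omega_2^3$. Projecting
\[
d(e_1\wedge e_2)=\omega_1^3\,e_3\wedge e_2+\omega_1^4\,e_4\wedge e_2+\omega_2^3\,e_1\wedge e_3+\omega_2^4\,e_1\wedge e_4
\]
to $\Lambda^+$ gives
\[
-2\,dg_1=\phi\,(e_2\wedge e_3+e_1\wedge e_4)+\psi\,(e_3\wedge e_1+e_2\wedge e_4).
\]
The two bivectors on the right form a basis of the tangent plane of $S_1$ at $g_1$. Finally,
\[
\phi\wedge\psi=(\omega_1^3\wedge\omega_2^3+\omega_1^4\wedge\omega_2^4)+(\omega_1^3\wedge\omega_1^4+\omega_2^3\wedge\omega_2^4)=-d\omega_1^2-d\omega_3^4,
\]
which is $(K+K^N)\,dA$.
\end{proof}

\section{The generic properties}

Let $\xi(t)$ be a regular parameterization of a curve in $M$, and let a nonvanishing vector field $V(t)$ span a line field along it. The line field is \emph{$1$-tangent} to the curve at $\xi(0)$ if $\xi'(t)\wedge V(t)$ has a simple zero at $t=0$. This does not depend on the parameterization or on the scaling of $V$.

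The properties of \cite[Section 4]{DHS} are the following. They are required for both choices of sign, the upper sign going with $g_1$ and the lower with $g_2$.
\begin{itemize}
\item[$(G_1)$] $d(K\pm K^N)$ has no zero on $\Sigma_\pm=\{K\pm K^N=0\}$.
\item[$(G_2)$] $(G_1)$ holds, and the kernel of $\{\omega_1^3\mp\omega_2^4=0,\ \omega_1^4\pm\omega_2^3=0\}$ is $1$-tangent to $\Sigma_\pm$ at finitely many points (the \emph{cusps}) and transverse to it at all other points (the \emph{folds}).
\item[$(G_3)$] $(G_2)$ holds, and the restriction of $g_i$ to $\Sigma_\pm$ is in general position. That is, no cusp has the same image as another point, no three points have the same image, only finitely many pairs of points have the same image, and at each such pair the two image arcs are transverse.
\end{itemize}

Let $\rho$ be a reflection of $\R^4$. Then $(\rho e_1,\rho e_2,\rho e_3,-\rho e_4)$ is a Darboux frame of $\rho\circ\x$. Passing to it changes the signs of $\omega_1^4$, $\omega_2^4$ and $K^N$, and the first component of $\rho\circ\x$ is $\Lambda^2\rho\circ g_2$. So the homeomorphism $\x\mapsto\rho\circ\x$ of $I(M,\R^4)$ exchanges the two signs. Since the intersection of two open dense sets is open and dense, \emph{we consider only the upper sign from now on.}

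Let $f:M\to S^2$ be any smooth map, and suppose $df_p\neq0$. Choose charts $(a,b)$ at $f(p)$ and $(u,v)$ at $p$ such that $s=a\circ f$ satisfies $s_u(p)\ne0$. Then $(s,v)$ are coordinates near $p$, which we call \emph{adapted}, and in them
\[
f(s,v)=(s,h(s,v)).
\]
Derivatives of $h$ are always taken in these coordinates. For finitely many such points with a common image we use a single chart $(a,b)$; a suitable rotation of any chart will do. With the charts fixed, the inverse function theorem and the chain rule give two facts.
\begin{itemize}
\item[(A)] If $f_n\to f$, then for large $n$ the same charts give adapted coordinates for $f_n$ on a fixed neighborhood of $p$, and $h_n\to h$ in $C^\infty$ on a fixed square centered at $(s(p),v(p))$.
\item[(B)] The $3$-jets of $(s,b\circ f)$ and of $(s,h)$ determine each other smoothly. So the source point, together with the derivatives of $s$ and of $h$ of orders $0$ to $3$, is a coordinate system on the open subset $\{s_u\ne0\}$ of the jet space $J^3(M,S^2)$.
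\end{itemize}

\begin{lemma}\label{local}
Let $\lambda$ be the Jacobian of $f$ in local coordinates, and let $p\in\Sigma=\{\lambda=0\}$. If $df_p=0$, then $d\lambda_p=0$. Otherwise the following hold at $p$, in any adapted coordinates.
\begin{enumerate}
\item $d\lambda\ne0$ if and only if $(h_{sv},h_{vv})\neq(0,0)$.
\item If $d\lambda\neq0$, then $\ker df$ is transverse to $\Sigma$ if and only if $h_{vv}\ne0$, and is $1$-tangent to $\Sigma$ if and only if $h_{vv}=0\neq h_{vvv}$.
\item The image of $df$ is spanned by $(1,h_s)$. If $h_{vv}\ne0$, then $f|_\Sigma$ is regular and has this image as its tangent line.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $\lambda$ is quadratic in the entries of $df$. In adapted coordinates $\lambda=h_v$ up to a nonvanishing factor, which gives (1). Along $\Sigma$, the kernel of $df$ is spanned by $\partial_v$ and the image by $(1,h_s)$. If $d\lambda_p\ne0$, parameterize $\Sigma$ near $p$ by an integral curve $\xi$ of $h_{vv}\partial_s-h_{sv}\partial_v$. Then $\xi'\wedge\partial_v=h_{vv}\,\partial_s\wedge\partial_v$. At a zero of $h_{vv}$, its derivative along $\xi$ is $-h_{sv}h_{vvv}$, and $h_{sv}\ne0$ there. This gives (2), and $df(\xi')=h_{vv}\,(1,h_s)$ gives (3).
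\end{proof}

A \emph{defect} of $f$ is a tuple of $r\le3$ distinct points $p_1,\dots,p_r$ of one of the six types below. In types (b)--(f), $df$ is nonzero at these points and the coordinates are adapted. The last column counts the scalar equations.
\[
\begin{array}{c|c|l|c}
\text{type}&r&\text{conditions}&\\ \hline
\text{(a)}&1&df=0&4\\
\text{(b)}&1&h_v=h_{vv}=h_{sv}=0&3\\
\text{(c)}&1&h_v=h_{vv}=h_{vvv}=0,\quad h_{sv}\ne0&3\\
\text{(d)}&2&f(p_1)=f(p_2),\quad h_v(p_1)=h_v(p_2)=0,\quad h_{vv}(p_1)=0&5\\
\text{(e)}&2&f(p_1)=f(p_2),\quad h_v(p_1)=h_v(p_2)=0,\quad h_s(p_1)=h_s(p_2)&5\\
\text{(f)}&3&f(p_1)=f(p_2)=f(p_3),\quad h_v(p_1)=h_v(p_2)=h_v(p_3)=0&7
\end{array}
\]
By Lemma \ref{local}, no type depends on the choice of adapted coordinates. Each is a condition on the $3$-jets of $f$ at the given points.

The next lemma controls what happens when two of the points collide.

\begin{lemma}\label{rolle}
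Let $f_n\to f$ in $C^\infty(M,S^2)$. Let $p_n\neq p_n'$ be singular points of $f_n$ with $f_n(p_n)=f_n(p_n')$, both tending to $p$. Then $p$ is a defect of $f$ of type {\rm(a)}, {\rm(b)} or {\rm(c)}.
\end{lemma}

\begin{proof}
Suppose $df_p\ne0$, and use (A). In the coordinates adapted to $f_n$, the points $p_n$ and $p'_n$ have the same first coordinate $c_n$. The function $v\mapsto h_n(c_n,v)$ has the same value at the two points, and its derivative vanishes at both. By Rolle's theorem the derivative has a third zero between them. Hence the second and third derivatives also have zeros between them. In the limit, $h_v=h_{vv}=h_{vvv}=0$ at $p$.
\end{proof}

\begin{prop}\label{criterion}
An immersion has property $(G_1)$, $(G_2)$ or $(G_3)$ if and only if $g_1$ has no defect of types {\rm(a)--(b)}, {\rm(a)--(c)} or {\rm(a)--(f)}, respectively.
\end{prop}

\begin{proof}
Apart from the two finiteness requirements, this restates Lemmas \ref{dictionary} and \ref{local}. Indeed, (a) and (b) are the zeros of $d(K+K^N)$ on $\Sigma=\Sigma_+$, and (c) is a tangency that is not a $1$-tangency. When these are absent, (d) is a cusp sharing its image with another singular point and (f) is a triple point. When (d) is also absent, (e) is a tangency of two image arcs.

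It remains to see that finiteness is automatic. Without (a)--(c), the tangency points form a closed subset of the compact curve $\Sigma$. They are simple zeros of $\xi'\wedge V$, so they are isolated, and hence finite in number. Without (a)--(f), the pairs of distinct points of $\Sigma$ with the same image are transverse crossings, so they are isolated in $\Sigma\times\Sigma$. By Lemma \ref{rolle} with $f_n=f=g_1$, they do not accumulate on the diagonal. So they form a closed discrete subset of a compact space, which is finite.
\end{proof}

\section{Local description of the first component}

Let $(u,v)$ be a positive chart of $M$. For an immersion $\x:M\to\HH$, define $q$ by
\begin{equation}\label{cauchy}
\x_v=q\,\x_u .
\end{equation}
Linear independence of $\x_u$ and $\x_v$ means that $\x_u\ne0$ and $q\notin\R$. By (\ref{left}), $\Ima q=|\x_u|^{-2}L(\x_u\wedge\x_v)$ is a positive multiple of $g_1$. Therefore
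\begin{equation}\label{polar}
q=\alpha+e^{\beta}g_1
\end{equation}
for real functions $\alpha,\beta$. In other words, $g_1$ is the last component of $q$ under the diffeomorphism $\HH\setminus\R\cong\R\times\R\times S^2$.

Let $J^{k+1}_{\rm imm}$ be the open set of jets of immersions in $J^{k+1}(M,\HH)$.

\begin{prop}\label{submersion}
For every $k\ge0$, the map
\[
\mu:J^{k+1}_{\rm imm}\to J^k(M,S^2),\qquad j_p^{k+1}\x\mapsto j_p^kg_1,
\]
is a submersion.
\end{prop}

\begin{proof}
Let $x_{i,j}$ and $q_{i,j}$ be the Taylor coefficients of $\x$ and $q$ at $p$ in the chart $(u,v)$. Up to order $k$, equation (\ref{cauchy}) reads
\[
(j+1)\,x_{i,j+1}=\sum_{m\le i,\ l\le j}(m+1)\,q_{i-m,j-l}\,x_{m+1,l}\qquad(i+j\le k).
\]
The coefficients of $\x$ on the right have second index at most $j$. So we may prescribe $x_{0,0},\dots,x_{k+1,0}$ and $j^k_pq$ arbitrarily, subject to $x_{1,0}\ne0$ and $q_{0,0}\notin\R$. By induction on $j$, these data come from exactly one $(k+1)$-jet of an immersion, and it depends on them polynomially. Together with (\ref{polar}), this shows that
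\[
j_p^{k+1}\x\ \mapsto\ \bigl(x_{0,0},\dots,x_{k+1,0};\ j_p^k\alpha,\ j_p^k\beta,\ j_p^kg_1\bigr)
\]
is, over each point $p$ of the chart, a diffeomorphism onto a product, and it does not depend on $p$ in these coordinates. The map $\mu$ is the projection that keeps $p$ and the last factor.
\end{proof}

\section{Generic singularities of the components}

\begin{thm}[{\cite[Theorem 3]{DHS}}]\label{main}
Let $M$ be a closed oriented surface. For $m=1,2,3$, the immersions with property $(G_m)$ form an open and dense subset of $I(M,\R^4)$.
\end{thm}

\begin{proof}
\emph{Openness.} Let $\x_n\to\x$ in $I(M,\R^4)$, where no $\x_n$ has property $(G_m)$. The first components $f_n$ of $\x_n$ converge to the first component $f$ of $\x$. Each $f_n$ has a defect from the list that Proposition \ref{criterion} assigns to $(G_m)$. After passing to a subsequence, these defects have the same type and their points converge.

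If $df$ vanishes at a limit point, $f$ has a defect of type (a). If two limit points coincide, then $m=3$, and $f$ has a defect by Lemma \ref{rolle}. Otherwise, by (A), the equations of the defect pass to the limit. Then $f$ has a defect of the same type, except that (c) may become (b). In all cases $\x$ fails to have property $(G_m)$.

\emph{Density.} It suffices to approximate a given immersion $\x$ by immersions whose first component has no defect. Embed $M$ in some $\R^d$. Let $\mathcal P$ be the finite-dimensional space of polynomial maps $\R^d\to\R^4$ of degree at most $14$, and let $U\subset\mathcal P$ be the open neighborhood of $0$ on which $\x+P|_M$ is an immersion.

The $4$-jets of $P|_M$ at $r\le3$ distinct points can be prescribed arbitrarily. Indeed, a product of fifth powers of at most two affine functions can be chosen nonzero at one point and with zero $4$-jet at the others. Multiplying it by polynomial maps of degree at most $4$ gives every $4$-jet at the first point.

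Let $M^{(r)}$ be the manifold of $r$-tuples of distinct points. By the last paragraph, the map sending $(P,p_1,\dots,p_r)$ to the $4$-jets of $\x+P$ at the $p_l$ is a submersion $U\times M^{(r)}\to(J^4_{\rm imm})^r$. We compose it with $\mu$ in each factor. By Proposition \ref{submersion}, the result
\[
\Phi_r:U\times M^{(r)}\to J^3(M,S^2)^r
\]
is a submersion. It records the $3$-jets at $p_1,\dots,p_r$ of the first component of $\x+P$.

Fix a type of defect, with $r$ points, and let $D\subset J^3(M,S^2)^r$ be the set of tuples of jets of that type. The equations in the table are independent linear equations in the coordinates (B), or in the usual jet coordinates for type (a), and there are at least $2r+1$ of them. So $D$ is covered by countably many submanifolds of codimension at least $2r+1$. Since $\dim M^{(r)}=2r$, the set $\Phi_r^{-1}(D)$ is covered by countably many manifolds of dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ therefore has measure zero.

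Hence for almost every $P\in U$ the first component of $\x+P$ has no defect of any type. By Proposition \ref{criterion}, $\x+P$ then has all three properties. Such $P$ can be taken arbitrarily close to $0$.
\end{proof}

\begin{rem}
A smooth map from a closed surface to a surface is stable if its singular points are folds and cusps and its restriction to the singular set is in general position; see \cite{Wh} and \cite[Chapter 2]{BGM}. So, as in \cite{DHS}, Theorem \ref{main} implies that $g_1$ and $g_2$ are both stable for an open and dense set of immersions. This criterion was not used above.
\end{rem}

\end{document}
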